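\documentclass[12pt,a4paper]{amsart}
\usepackage[top=1.11in, bottom=1.11in, left=1.13in, right=1.13in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\ra}{\rightarrow}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}

\begin{document}

\title{Marked chain-order polytopes via schedules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Marked chain-order polytopes, unimodular equivalence, facets, normality, Ehrhart equivalence}

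\begin{abstract}
We give short, self-contained proofs of the three theorems of Fang and Fourier on marked chain-order polytopes: the criterion for unimodular equivalence, normality with the Minkowski sum property, and Ehrhart equivalence. A point of such a polytope is recorded as a family of intervals on the real line. Facets and Minkowski decompositions are then both obtained by applying an increasing function to the endpoints.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Marked chain and order polytopes}
The order polytope and the chain polytope of a finite poset have the same Ehrhart polynomial, by a theorem of Stanley \cite{Sta86}. Hibi and Li \cite{HL16} decided when they are unimodular equivalent. Ardila, Bliem and Salazar \cite{ABS11} extended both polytopes to marked posets $(P,A,\lambda)$, in order to compare two polytopes from the representation theory of $\mathfrak{sl}_{n+1}$.

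Fang and Fourier \cite{FF16} interpolated between the two. They split the unmarked elements into an order part $U_1$ and a chain part $U_2$, and attach to $U=(U_1,U_2)$ the \emph{marked chain-order polytope} $\CO_U(\lambda)$, whose set of lattice points we denote by $S_U(\lambda)$. The decomposition $U$ is \emph{admissible} if no element of $U_2$ covers an element of $U_1$.

\subsection*{The theorems of Fang and Fourier}
For $p\in P\setminus A$, let $u(p)$ be the number of elements covering $p$. Let $d(p)$ be the number of saturated chains that descend from $p$ and stop at the first marked element they meet. The set $\St(P)$ of \emph{star elements} consists of those $p$ with $u(p)\geq2$ and $d(p)\geq 2$. A marked poset is \emph{regular} if its cover relations carry no redundancy (Definition~\ref{def:regular}). The main theorem of \cite{FF16} is the following.

\begin{thmA}
Let $(P,A,\lambda)$ be regular, and let $U,V$ be admissible with $U_1\subset V_1$. The polytopes $\CO_U(\lambda)$ and $\CO_V(\lambda)$ are unimodular equivalent exactly when $U_1\cap\St(P)=V_1\cap\St(P)$. If these sets differ, then $\CO_V(\lambda)$ has strictly fewer facets than $\CO_U(\lambda)$.
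\end{thmA}

Two points in the statement need a comment. First, the introduction of \cite{FF16} gives the last assertion for sets differing by one element, and interchanges $U$ and $V$ in its hypothesis. We follow the direction of \cite[Corollary~4.6]{FF16}. Second, the conditions listed in \cite[Definition~4.1]{FF16} are meant to exclude redundancy but do not do so, as Pegel \cite{Peg18} observed. Under those conditions alone Theorem~A is false (Example~\ref{ex:false}). We prove a version, Theorem~\ref{thm:main}, which covers all those marked posets too and gives Theorem~A in the regular case.

We also prove the other two theorems of \cite{FF16}. They need neither regularity nor admissibility.

\begin{thmB}
Every $\CO_U(\lambda)$ is a normal lattice polytope. If $A$ is a chain, then $S_U(\lambda+\mu)=S_U(\lambda)+S_U(\mu)$ for all markings $\lambda,\mu$.
\end{thmB}

\begin{thmC}
The Ehrhart polynomial of $\CO_U(\lambda)$ does not depend on $U$.
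\end{thmC}

\subsection*{Earlier proofs}
The difficulty in Theorem~A is to know which defining inequalities are facets. The facet count is stated without proof in \cite[Proposition~4.5]{FF16}, and the formula for facet differences in \cite{Fou26a} is deduced from it. Fang, Fourier, Litza and Pegel determine the facets for ranked regular marked posets, and leave the general case as \cite[Conjecture~8.2]{FFLP20}. Recently Fourier \cite{Fou26b} compared the face numbers in all dimensions, including cases of equality, by a transversality argument for polyhedral subdivisions; see also Goel \cite{Goe26}. We do not reprove those results on lower-dimensional faces.

In \cite{FF16}, Theorems~B and~C are reduced to results of \cite{Fou16} and \cite{ABS11} on marked chain polytopes. For arbitrary decompositions, \cite{FFLP20} proves Ehrhart equivalence by a transfer map, and normality by a subdivision into products of simplices. The Minkowski property is proved in \cite{FFP20} by induction, treating order, chain and mixed polytopes in turn. Feigin and Makhlin \cite{FM21} obtain these properties within a larger family of polytopes.

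\subsection*{Schedules}
We regard an element of $U_2$ as a task and its coordinate as a duration. Every other element is an event, and its coordinate is a date. A point lies in $\CO_U(\lambda)$ exactly when tasks and events can be scheduled in the order prescribed by $P$. An increasing change of time takes schedules to schedules. Writing the identity as a sum of increasing functions gives Theorem~B. Stretching one explicit schedule gives a point on any prescribed facet, which settles the hard half of Theorem~A and the facet conjecture above for polytopes. No subdivision, no description of the face lattice and no earlier theorem on poset polytopes is needed.

Several ingredients are known. Schedules come from the critical path method \cite{Ful64}, and a similar lift of the chain polytope appears in \cite{Yan91}. The earliest schedule in Lemma~\ref{lem:schedule} is the inverse transfer map of \cite{Sta86,ABS11,FFLP20}. The two changes of time $\min(t,h)$ and $\max(t-h,0)$ are used in \cite{FFP20}, and together with the transfer map in \cite{Fou26b}. Moving one element at a time (Lemma~\ref{lem:move}) is the method of \cite{FF16,FFLP20,Hig20,Fou26b}, and our proofs of Theorem~C and of the ``if'' half of Theorem~A only condense it. The new arguments are those for Theorem~\ref{thm:minkowski} and Proposition~\ref{prop:facets}.

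\subsection*{Organization of paper}
Section~\ref{sec:def} contains the definitions and two basic lemmas. Theorems~B, C and~A are proved in Sections~\ref{sec:normal}, \ref{sec:ehrhart} and~\ref{sec:iso} respectively, and Section~\ref{sec:ex} has two examples. Numbered references to \cite{FF16} follow its arXiv version.

\section{Definition}\label{sec:def}

\subsection{Marked posets and their polytopes}
Let $(P,\prec)$ be a finite poset, and write $p\ra q$ if $q$ covers $p$. Let $A\subset P$ contain all minimal and all maximal elements. A \emph{marking} is an order-preserving map $\lambda:A\ra\bz$. For $x\in\br^{P\setminus A}$ we put $x_a=\lambda_a$ for $a\in A$.

A \emph{decomposition} $U=(U_1,U_2)$ is a partition $P\setminus A=U_1\sqcup U_2$. A \emph{$U$-path} is a saturated chain $q_0\ra\cdots\ra q_k$, with $k\geq1$, whose two ends lie outside $U_2$ and whose other elements lie in $U_2$. It is \emph{trivial} if it is a single cover between two marked elements.

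\begin{definition}
The polytope $\CO_U(\lambda)\subset\br^{P\setminus A}$ is given by
\begin{equation}\label{eq:def}
\begin{aligned}
&x_p\geq0 &&\text{for } p\in U_2,\\
&x_{q_0}+\dots+x_{q_{k-1}}\leq x_{q_k}&&\text{for each nontrivial $U$-path } q_0\ra\cdots\ra q_k.
\end{aligned}
\end{equation}
We write $S_U(\lambda)=\CO_U(\lambda)\cap\bz^{P\setminus A}$.
\end{definition}

The inequality of a trivial path holds automatically. In \cite{FF16} non-saturated chains are allowed as well. Their inequalities follow from \eqref{eq:def}: refine the chain, cut it into $U$-paths, and add. For $U_2=\emptyset$ we get the marked order polytope $\mathcal{O}(\lambda)$. By homogeneity, $N\,\CO_U(\lambda)=\CO_U(N\lambda)$ for $N\geq1$. Thus normality means that $S_U(N\lambda)$ is the $N$-fold Minkowski sum of $S_U(\lambda)$ for every $N$.

\subsection{Basic properties}

\begin{definition}
A \emph{schedule} $I$ is a family of real intervals $I_p=[s_p,t_p]$, $p\in P$, such that $t_p\leq s_q$ whenever $p\ra q$, and $I_p$ is a single point whenever $p\notin U_2$. It is a schedule \emph{for $\lambda$} if $t_a=\lambda_a$ for all $a\in A$. We set
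\[
x(I)_p=t_p-s_p\quad(p\in U_2),\qquad x(I)_p=t_p\quad(p\in U_1).
\]
\end{definition}

If $I$ is a schedule for $\lambda$ and $f$ is weakly increasing, then the intervals $[f(s_p),f(t_p)]$ clearly form a schedule for $f\circ\lambda$. We denote it by $f(I)$.

\begin{lemma}\label{lem:schedule}
The points of $\CO_U(\lambda)$ are the points $x(I)$, where $I$ runs over the schedules for $\lambda$. Each lattice point comes from a schedule with integer endpoints.
\end{lemma}

\begin{proof}
For $x=x(I)$ and any $U$-path we have
\begin{equation}\label{eq:slack}
x_{q_k}-(x_{q_0}+\dots+x_{q_{k-1}})=\sum_{i=1}^k\,(s_{q_i}-t_{q_{i-1}}),
\end{equation}
so $x$ satisfies \eqref{eq:def}.

Conversely, let $x\in\CO_U(\lambda)$. Put $s_p=t_p=x_p$ for $p\notin U_2$. For $p\in U_2$, working upwards, put $s_p=\max_{r\ra p}t_r$ and $t_p=s_p+x_p$. These numbers are integers if $x$ is integral. It remains to check $t_p\leq s_q$ for $p\ra q$ with $q\notin U_2$. Follow the maxima down from $p$ until the first element outside $U_2$. This gives a $U$-path $q_0\ra\cdots\ra q_{k-1}=p\ra q$ with $t_p=x_{q_0}+\dots+x_{q_{k-1}}\leq x_q=s_q$.
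\end{proof}

All intervals of a schedule lie between the smallest and the largest mark, so $\CO_U(\lambda)$ is bounded. The schedule $I_p=\{\max_{a\in A,\,a\preceq p}\lambda_a\}$ shows that it is nonempty.

\begin{lemma}\label{lem:move}
Let $U'$ be obtained from $U$ by moving one element $p$ from $U_1$ to $U_2$. Let $m\geq1$ and $n\geq1$ be the numbers of $U$-paths ending and starting at $p$. There are integral affine functions $L_1,\dots,L_m,R_1,\dots,R_n$ of the coordinates other than $x_p$, such that the inequalities \eqref{eq:def} involving $x_p$ are
\[
L_i\leq x_p\leq R_j\quad\text{for }U,\qquad\qquad 0\leq x_p\leq R_j-L_i\quad\text{for }U',
\]
for all $i,j$. The remaining inequalities are the same for $U$ and $U'$.
\end{lemma}

\begin{proof}
Write the inequalities of the $U$-paths ending at $p$ as $L_i\leq x_p$, and of those starting at $p$ as $x_p\leq R_j$. A $U'$-path through $p$ is a path of the first kind followed by one of the second, and its inequality is $L_i+x_p\leq R_j$. The paths avoiding $p$ are unchanged.
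\end{proof}

\section{Normality and Minkowski sum property}\label{sec:normal}

Both parts of Theorem~B are cases of one statement.

\begin{theorem}\label{thm:minkowski}
Let $\lambda^1,\dots,\lambda^N$ be markings with sum $\lambda$. Suppose that the vectors $(\lambda^1_a,\dots,\lambda^N_a)$, $a\in A$, are pairwise comparable in the componentwise order. Then
\[
S_U(\lambda)=S_U(\lambda^1)+\dots+S_U(\lambda^N).
\]
\end{theorem}

\begin{proof}
Adding inequalities gives $\supset$. For the converse, join the given vectors by a lattice path in $\bz^N$, infinite in both directions, whose steps are standard basis vectors. For $t\in\bz$, let $(f_1(t),\dots,f_N(t))$ be the point of this path with coordinate sum $t$. Then each $f_i$ is weakly increasing, $f_1+\dots+f_N=\mathrm{id}_\bz$, and $f_i\circ\lambda=\lambda^i$. Write a point of $S_U(\lambda)$ as $x(I)$, with $I$ integral. Since $x(I)$ is linear in the endpoints,
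\[
x(I)=x(f_1(I))+\dots+x(f_N(I)),
\]
and $x(f_i(I))\in S_U(\lambda^i)$ by Lemma~\ref{lem:schedule}.
\end{proof}

\begin{proof}[Proof of Theorem B]
The hypothesis of Theorem~\ref{thm:minkowski} holds if $A$ is a chain, which gives the Minkowski property. It also holds if the $N$ markings are equal, which gives normality. Finally, a vertex $v$ of $\CO_U(\lambda)$ is rational, so $Nv\in S_U(N\lambda)$ for some $N\geq1$. Hence $v$ is an average of points of $S_U(\lambda)$. Being a vertex, it is one of them.
\end{proof}

\section{Ehrhart equivalence}\label{sec:ehrhart}

\begin{proof}[Proof of Theorem C]
It suffices to compare $U$ and $U'$ as in Lemma~\ref{lem:move}. Fix integer values of the coordinates other than $x_p$, satisfying the common inequalities, and put $L=\max_iL_i$ and $R=\min_jR_j$. Then $x_p$ is subject to $L\leq x_p\leq R$ for $U$, and to $0\leq x_p\leq R-L$ for $U'$. These conditions have equally many integer solutions. So $|S_U(\lambda)|=|S_{U'}(\lambda)|$ for every marking, and in particular for every multiple of $\lambda$.
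\end{proof}

\section{Isomorphic polytopes}\label{sec:iso}

\subsection{Regular marked posets}

\begin{definition}\label{def:regular}
The marking is \emph{strict} if $\lambda_a<\lambda_b$ whenever $a\prec b$ in $A$. The marked poset is \emph{regular} if, in addition, none of the inequalities $x_p\leq x_q$, $p\ra q$, follows from the others.
\end{definition}

This is the property secured by the corrected definition of regularity in \cite{Peg18}.

For a strict marking, form $P^\lambda$ from $P$ by identifying marked elements with equal marks and adding the relations $a\prec b$ for $\lambda_a<\lambda_b$. This is a poset. Indeed, a cycle would have to meet $A$, and the mark would increase strictly from each of its marked elements to the next. The marked elements of $P^\lambda$ form a chain.

Every schedule for $\lambda$ respects these identifications and relations. By Lemma~\ref{lem:schedule}, \emph{passing from $P$ to $P^\lambda$ changes none of the polytopes $\CO_U(\lambda)$}. A cover of $P^\lambda$ with an unmarked end comes from a cover of $P$, so admissible decompositions stay admissible.

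If a cover of $P$ is identified with another one, or ceases to be a cover in $P^\lambda$, then its inequality follows from the others. So in the regular case $P$ and $P^\lambda$ have the same covers with an unmarked end. They then have the same nontrivial paths, the same numbers $d(p),u(p)$, and the same star elements.

\subsection{Facets}

\begin{proposition}\label{prop:facets}
Let $A$ be a chain and $\lambda$ strict. For every decomposition $U$, the inequalities \eqref{eq:def} correspond bijectively to the facets of $\CO_U(\lambda)$.
\end{proposition}

\begin{proof}
It is enough to find, for each inequality, a point of the polytope at which it alone is tight, because near such a point the polytope is a half-space.

Let $c:q_0\ra\cdots\ra q_k$ be a nontrivial $U$-path. Place its elements end to end:
\[
I_{q_0}=\{1\},\qquad I_{q_i}=[i,i+1]\quad(0<i<k),\qquad I_{q_k}=\{k\}.
\]
For $p\notin c$, let $h(p)$ be the number of elements of $c$ below $p$, and choose $I_p$ inside the open interval $(h(p),h(p)+1)$. Give it positive length if $p\in U_2$, and length zero otherwise. Intervals with the same value of $h$ are taken disjoint and arranged along a linear extension of $P$.

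We have $t_p=s_q$ for the covers $p\ra q$ of $c$. Every other cover satisfies $t_p<s_q$:
\begin{itemize}
\item If $p,q\notin c$, this holds because $h(p)\leq h(q)$.
\item If $p=q_i$ and $q\notin c$, then $t_p\leq i+1\leq h(q)<s_q$.
\item If $p\notin c$ and $q=q_0$, then $h(p)=0$, so $t_p<1=s_q$.
\item If $p\notin c$ and $q=q_i$ with $i\geq1$, then $q_{i-1}\not\prec p$, since $q_i$ covers $q_{i-1}$. Hence $h(p)\leq i-1$ and $t_p<i=s_q$.
\end{itemize}
Thus $I$ is a schedule. For $a\prec b$ in $A$ we have $t_a<t_b$. Otherwise a saturated chain from $a$ to $b$ would use only covers of $c$, so it would be $c$ itself, with $k=1$, and $c$ would be trivial.

As $A$ is a chain, there is therefore a strictly increasing $f:\br\ra\br$ with $f(t_a)=\lambda_a$ for all $a\in A$. The schedule $f(I)$ for $\lambda$ still has positive lengths on $U_2$, and zero gaps exactly at the covers of $c$. By \eqref{eq:slack}, the inequality of $c$ is the only tight one at $x(f(I))$.

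The same construction with $c$ empty gives a point at which all inequalities are strict. Lowering its coordinate at $p\in U_2$ to zero makes $x_p\geq0$ tight and keeps the others strict.
\end{proof}

Applying this to $P^\lambda$ gives the description conjectured in \cite{FFLP20}, in the case of polytopes.

\begin{corollary}
For a regular marked poset and any decomposition $U$, the inequalities \eqref{eq:def} correspond bijectively to the facets of $\CO_U(\lambda)$.
\end{corollary}

\subsection{Unimodular equivalence}
Write $F(Q)$ for the number of facets of a polytope $Q$.

\begin{theorem}\label{thm:main}
Let $\lambda$ be strict, let $U,V$ be admissible, and compute $d(p)$ and $u(p)$ in $P^\lambda$.
\begin{enumerate}
\item We have $F(\CO_U(\lambda))=F(\mathcal{O}(\lambda))+\sum_{p\in U_2}(d(p)-1)(u(p)-1)$.
\item If $U_2\cap\St(P^\lambda)=V_2\cap\St(P^\lambda)$, then $\CO_U(\lambda)$ and $\CO_V(\lambda)$ are unimodular equivalent.
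\end{enumerate}
\end{theorem}

\begin{proof}
Replace $P$ by $P^\lambda$. Let $W$ be admissible with $W_2\subset U_2$. We pass from $W$ to $U$ by moving the elements of $U_2\setminus W_2$ into the chain part one at a time, along a linear extension. Each intermediate decomposition is admissible, because the unmarked lower covers of a moved element already lie in the chain part.

Apply Lemma~\ref{lem:move} to the move of $p$. No element covering $p$ lies in the chain part, so $n=u(p)$. A saturated chain descending from $p$ stays in the chain part until it meets $A$, so $m=d(p)$. By Proposition~\ref{prop:facets}, the number of facets grows by
\[
(mn+1)-(m+n)=(d(p)-1)(u(p)-1).
\]
Taking $W_2=\emptyset$ proves (1).

If $p$ is not a star element, then $m=1$ or $n=1$. Accordingly, the unimodular substitution $x_p\mapsto x_p-L_1$ or $x_p\mapsto R_1-x_p$ carries the first system of Lemma~\ref{lem:move} to the second. In (2), take the admissible decomposition with $W_2=U_2\cap V_2$. No star element is moved on the way from $W$ to $U$ or from $W$ to $V$, which proves the claim.
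\end{proof}

\begin{proof}[Proof of Theorem A]
By regularity, $\St(P)=\St(P^\lambda)$, and by hypothesis $V_2\subset U_2$. If $U_2\setminus V_2$ contains no star element, the polytopes are equivalent by (2). Otherwise (1) gives $F(\CO_U(\lambda))>F(\CO_V(\lambda))$, so they are not equivalent.
\end{proof}

\begin{remark}
The same proof gives Theorem~A for every strict marking, with $\St(P^\lambda)$ in place of $\St(P)$. This includes every marked poset allowed in \cite[Definition~4.1]{FF16}, since the marks there are distinct.
\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}
The Gelfand--Tsetlin poset for $\mathfrak{sl}_4$ has elements $p_{i,j}$, $0\leq i\leq j\leq3$, and twelve covers $p_{i-1,j}\ra p_{i,j}\ra p_{i-1,j-1}$, $1\leq i\leq j\leq 3$. Mark $p_{0,j}$ by $\lambda_j$, where $\lambda_0>\lambda_1>\lambda_2>\lambda_3$. Then $P^\lambda=P$. The only star element is $p_{1,2}$, with $d=u=2$. The admissible polytopes therefore form two equivalence classes. They have $12$ facets if $p_{1,2}\in U_1$, and $13$ facets if $p_{1,2}\in U_2$.
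\end{example}

\begin{example}\label{ex:false}
Take marked elements $a_0,\dots,a_3$ with $\lambda_{a_i}=i$, unmarked elements $v,w,p,q$, and covers
\[
a_0\ra v\ra p,\qquad a_0\ra w\ra p,\qquad p\ra a_1,\qquad p\ra q,\qquad a_2\ra q\ra a_3.
\]
The marks are distinct and no cover joins two marked elements. A marked element covered by an unmarked $r$ has the largest mark below $r$, and dually. These are the conditions of \cite[Definition~4.1]{FF16}, and $p\in\St(P)$.

However, $x_p\leq x_q$ follows from $x_p\leq1$ and $2\leq x_q$. In $P^\lambda$ the only element covering $p$ is $a_1$, and $\St(P^\lambda)=\emptyset$. By Theorem~\ref{thm:main}, the marked order and marked chain polytopes are unimodular equivalent, although $\St(P)\neq\emptyset$. So in Theorem~A one must either exclude redundant covers or count star elements in $P^\lambda$.
\end{example}

\end{document}
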